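\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\title{Hochschild cohomology of all blocks of polynomial representations of $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
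We determine the Hochschild cohomology of every block of polynomial representations of $\GL_2$ over an algebraically closed field of any positive characteristic. We give a basis, the product and the Gerstenhaber bracket in closed form. This extends and corrects a theorem of Miemietz and Turner on Ringel self-dual blocks in odd characteristic.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction.}

The Hochschild cohomology $\HH(A)=\Ext^\bullet_{A\otimes A^{\mathrm{op}}}(A,A)$ of an algebra $A$ contains the centre in degree zero and the outer derivations in degree one. It carries a super-commutative product and a Lie bracket of degree $-1$ \cite{Ger}, and both are Morita invariant. One can therefore ask for this structure for any block of representations of an algebraic group.

We answer the question for polynomial representations of $\GL_2(F)$, where $F$ is algebraically closed of characteristic $p>0$. In other words, we treat all blocks of all Schur algebras $S(2,r)$. The closest earlier work is that of Miemietz and Turner \cite{MT}. They take $p>2$ and a block with $p^l$ simple modules, and give a basis and a product by means of Koszul duality and the $2$-functors of \cite{MT2}. We remove both hypotheses and also compute the bracket. Our answer agrees with theirs for $l=1$. It does not agree for $l=2$: when $p=3$, for instance, we find dimension $65$, whereas the basis in \cite{MT} has $73$ elements. We discuss this in Remark \ref{compare}, and no result of \cite{MT} is used in our proofs.

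Blocks with at most $p$ simple modules belong to a family of finite representation type whose Hochschild cohomology is studied in \cite{PX} and \cite{Ts}. In degree zero, our answer has the same form as Tubbenhauer and Wedrich's description of the centre of the category of tilting modules for $\SL_2$ \cite{TW}.

Our main tool is restriction to a Borel subgroup \cite{CPSK}. It lets us compute over a divided power algebra, and it puts a very fine grading on each block; multigradings also arise, by a different route, from the construction in \cite{MT2}. We combine this with a recursion along the Frobenius map, in the spirit of Parker's calculation of extensions \cite{Pa}, and with Keller's comparison of Hochschild complexes \cite{Ke}.

\section{The answer.}

For an integer $v\geq0$ let $v_i$ be its digits in base $p$ and $\ell(v)$ their number, with $\ell(0)=0$. Let $\bar v$ be obtained from $v$ by changing the leading digit $a$ to $p-a$, with $\bar 0=0$. Put
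$$v\star t=\begin{cases}p^{\ell(v)}t+v&\text{if $t$ is even,}\\ p^{\ell(v)}t+\bar v&\text{if $t$ is odd.}\end{cases}$$
This operation is associative, because $v\star t\equiv v \pmod 2$ when $v>0$ and $p$ is odd, while $\bar v=v$ when $p=2$. It has identity $0$, is increasing in $t$, and satisfies $\ell(v\star t)=\ell(v)+\ell(t)$. A factorisation $v=u\star w$ with $\ell(u)=j$ exists precisely when $j=0$ or $v_{j-1}\neq0$. It is then unique, with $w=\lfloor v/p^j\rfloor$.

Let $H$ be the super-commutative $F$-algebra with generators $x_i$ of degree $1$ and $y_i$ of degree $2$, for $i\geq0$, and relations
$$x_i^2=0\quad(p>2),\qquad\qquad x_i^2=y_{i+1}\quad(p=2).$$
The \emph{monomials} $f=\prod_i y_i^{a_i}x_i^{b_i}$ with $b_i\in\{0,1\}$ form a basis. Put $|f|=\sum_i(a_i+b_i)p^i$. Let $\ind f$ be the least index occurring in $f$, with $\ind 1=\infty$. The symbol $[f]$ below is extended linearly to $H$.

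\begin{thm}\label{main}
Let $p$ be any prime, and let $\mathbf b$ be a block of polynomial representations of $\GL_2(F)$ with $n$ simple modules. There are classes $z_v\in\HH^0(\mathbf b)$ for $v\geq0$, and $[f]\in\HH^{\deg f}(\mathbf b)$ for monomials $f$, with $z_0=[1]=1$ and the following properties.
\begin{enumerate}[(i)]
\item Among the products $z_v[f]$ with $\ind f\geq\ell(v)$, those with
$$v\star\big(|f|/p^{\ell(v)}\big)<n$$
form a basis of $\HH(\mathbf b)$, and the others are zero.
\item We have $[f][g]=\binom{|f|+|g|}{|f|}[fg]$, and $z_uz_v=0$ for $u,v>0$.
\item For $j<\ell(v)$, put $z_{v,j}=z_u$ if $v=u\star w$ with $\ell(u)=j$ and no digit of $w$ equal to zero, and put $z_{v,j}=0$ otherwise. If $j=\ind f$ is less than $k=\ell(v)$, then
$$z_v[f]=\begin{cases}z_{v,j}\,[fy_k/y_j]&\text{if $p^k$ divides $|f|$,}\\0&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{thm}

In the first case of (iii) the variable $y_j$ necessarily occurs in $f$, and the right hand side is zero or of the form covered by (i). So the theorem gives the whole multiplication table.

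We normalise the bracket so that $\{\theta,z\}=\theta(z)$ for a derivation $\theta$ and a central element $z$, and so that $\{\xi,-\}$ is a left derivation of degree $\deg\xi-1$. Define $f_i$ by $f=f_ix_i$ if $x_i$ occurs in the monomial $f$, and put $f_i=0$ if it does not. Put $c_i(f,g)=\binom{|f|+|g|-p^i}{|f|}$ if the $i$th digit of $|g|$ is nonzero, and $c_i(f,g)=0$ otherwise.

\begin{thm}\label{bracket}
The algebra $\HH(\mathbf b)$ is generated by the $z_v$ and the $[f]$ with $|f|$ a power of $p$. Its bracket is determined by $\{z_u,z_v\}=0$ and the following formulas.
\begin{enumerate}[(i)]
\item For all monomials $f,g$,
$$\{[f],[g]\}=\sum_i\Big(c_i(f,g)[f_ig]-(-1)^{(\deg f-1)(\deg g-1)}c_i(g,f)[g_if]\Big).$$
\item We have $\{[x_t],z_v\}=-z_v$ if $t<\ell(v)$, and $\{[x_t],z_v\}=0$ otherwise.
\item Let $|f|=p^t$ and $f\neq x_t$. Put $j=\ind f$ and $k=\ell(v)$. Then
$$\{[f],z_v\}=\begin{cases}\sum_{i=j}^{k-1}z_{v,j}\,[f_iy_k/y_j]&\text{if }j<k\leq t,\\0&\text{otherwise.}\end{cases}$$
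\end{enumerate}
\end{thm}

\section{Guidebook.}

Section \ref{divided} describes the Hochschild cohomology of the divided power algebra $D$, which is where the classes $[f]$ come from. Section \ref{known} lists the facts about $\SL_2$ that we need. In Section \ref{reduction} we identify the Hochschild cohomology of a block algebra $S$ with a part of $\HH(D,S)$, and we grade $S$. In Section \ref{layers} a calculation over $F[e]/(e^p)$ splits this cohomology into two pieces, one of which is spanned by the $[f]$. In Section \ref{recursion} we identify the other piece with the cohomology of smaller blocks, which yields the $z_v$ and the basis. The product, treated in Section \ref{product}, then comes down to one relation in degree two. We complete the description of the bracket in Section \ref{bracketsection}, and count dimensions in Section \ref{dimensions}.

\section{Hochschild cohomology of the divided power algebra.}\label{divided}

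Given an algebra homomorphism $A\to A'$, we call classes in $\HH(A)$ and $\HH(A')$ \emph{related} if their images in $\HH(A,A')$ agree.

\begin{lem}[cf.\ \cite{Ke}]\label{related}
If $\xi$ is related to $\xi'$ and $\zeta$ to $\zeta'$, then $\{\xi,\zeta\}$ is related to $\{\xi',\zeta'\}$.
\end{lem}

\begin{proof}
Let $R$ be the triangular matrix algebra with diagonal entries $A,A'$ and off-diagonal entry the bimodule $A'$. Restriction of cochains to the diagonal entries preserves brackets. It fits into the usual exact sequence
$$\HH(R)\to\HH(A)\oplus\HH(A')\to\HH(A,A'),$$
whose second map is the difference of the natural maps. So the related pairs are exactly those which come from $\HH(R)$.
\end{proof}

Let $D$ be the algebra with basis $e^{(m)}$, $m\geq0$, and product $e^{(m)}e^{(m')}=\binom{m+m'}{m}e^{(m+m')}$. With $e_i=e^{(p^i)}$ we have
$$D=\bigotimes_{i\geq0}F[e_i]/(e_i^p),\qquad e^{(m)}=\prod_ie_i^{m_i}/m_i!.$$
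We write $D=D_1\otimes D'$, where $D_1=F[e_0]/(e_0^p)$ and $D'$ is spanned by the $e^{(pm)}$.

Let $\Gamma$ be the free abelian group on $\eps_0,\eps_1,\dots$. We grade $D$ by $\Gamma$, giving $e^{(m)}$ the \emph{multidegree} $\underline m=\sum_i m_i\eps_i$. For any homogeneous element $\xi$ we write $\sum_i d_i(\xi)\eps_i$ for its multidegree, and call $\sum_i p^id_i(\xi)$ its \emph{weight}. For a finite dimensional graded bimodule $M$, the space $\HH(D,M)$ is the product of its weight spaces; we only use finite sums of homogeneous elements. It is a module over $\HH(D)$, and $\HH(D,\Hom_F(X,Y))=\Ext_D(X,Y)$.

The algebra $\HH(F[e_i]/(e_i^p))$ is free over $F[e_i]/(e_i^p)$ on the elements $y_i^a\partial_i^b$ with $a\geq0$ and $b\in\{0,1\}$ \cite{Ho}. Here $\partial_i=\partial/\partial e_i$, and $y_i$ is the class of the deformation $e_i^p=\eta$. They have multidegrees $-\eps_i$ and $-p\eps_i$. We have $\partial_i^2=0$ for $p>2$ and $\partial_i^2=y_i$ for $p=2$.

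Let $\cA$ be the tensor product of these algebras over all $i$. It maps to $\HH(D)$, respecting products and brackets \cite{LZ}. The only nonzero brackets between generators are those given by $\{\partial_i,e_i\}=1$. Indeed, brackets with $y_i$ vanish by multidegree if $p>2$, and because $y_i=\partial_i^2$ if $p=2$.

We embed $H$ in $\cA$ by $x_i=\partial_{i+1}$. A monomial $f$ then has weight $-p|f|$, so
$$[f]:=e^{(p|f|)}f$$
has weight zero. The first formula of Theorem \ref{main}(ii) clearly holds in $\cA$. So does the formula of Theorem \ref{bracket}(i), because $\{f,e^{(m)}\}=\sum_if_i\,\partial_{i+1}(e^{(m)})$, and $\partial_i(e^{(m)})$ is $e^{(m-p^i)}$ if $m_i\neq0$ and zero otherwise.

A superscript $\langle k\rangle$ on an element of $\cA$ or $\Gamma$ means that all indices are raised by $k$. Thus $[f]\up k=[f\up k]$.

\section{Representations of $\SL_2(F)$.}\label{known}

Let $G=\SL_2(F)$, with diagonal torus $T$, upper triangular Borel subgroup $B$ and first Frobenius kernel $G_1$. Modules are finite dimensional, and $M^{[c]}$ is the $c$th Frobenius twist of $M$. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ for the simple, Weyl and induced modules, and $\St_c=L(p^c-1)$.

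We identify $D$ with the distribution algebra of the unipotent radical of $B$. A $B$-module is then a $D$-module graded by $T$-weights, which $e^{(m)}$ raises by $2m$, and $\Ext_B$ is the weight zero part of $\Ext_D$. We use the following standard facts, for which \cite{Ja} is a general reference.

\textbf{(R1)} Let $b=p^ca$ with $0<a<p$; the letter $b$ will from now on denote such a number. Let $\cC_n(b)$ be the category of $G$-modules whose composition factors are among the $L(b\star s-1)$, $0\leq s<n$. Restriction identifies each block of polynomial representations of $\GL_2(F)$ with some $\cC_n(b)$ \cite{Do4}.

\textbf{(R2)} The endomorphism algebra $S_n(b)$ of the forgetful functor on $\cC_n(b)$ is a finite dimensional quotient of $\Dist(G)$, with module category $\cC_n(b)$. On this category $\Ext_{S_n(b)}=\Ext_G=\Ext_B$ \cite{Do1,CPSK}. The \emph{truncation} $S_{s+1}(b)\to S_s(b)$ has kernel
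$$E(\lambda)\cong\Hom_F(\nabla(\lambda),\Delta(\lambda)),\qquad\lambda=b\star s-1.$$
The left $D$-module $\Delta(\lambda)$ and the right $D$-module $\nabla(\lambda)^*$ are both isomorphic to $D_{\leq\lambda}:=D/\langle e^{(m)}:m>\lambda\rangle$.

\textbf{(R3)} By Steinberg's tensor product theorem, $L(\lambda)$ is isomorphic as a $D$-module to $D/(e_i^{\lambda_i+1}:i\geq 0)$, where the $\lambda_i$ are here the digits of $\lambda$. The functor $\St_c\otimes(-)^{[c]}$ is an equivalence $\cC_n(a)\to\cC_n(p^ca)$. Hence $S_n(p^ca)\cong\End_F(\St_c)\otimes S_n(a)$. The elements $e_0,\dots,e_{c-1}$ act on the first factor, $\St_c$ being free of rank one over the algebra they generate, and $e_{c+i}$ acts as $e_i$ on the second.

It is therefore enough to treat the \emph{regular} blocks, those with $b<p$. When a regular block is fixed we write $S_n$ for $S_n(b)$, and we write its highest weights as
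$$\lambda_s=b\star s-1=ps+\mu_s.$$
Here $0\leq\mu_s\leq p-2$ and $\mu_s+\mu_{s+1}=p-2$.

\textbf{(R4)} The algebra $\Dist(G_1)$ is symmetric \cite{Hu}. For $0\leq\mu\leq p-2$, the projective cover $Q(\mu)$ of $L(\mu)$ over $G_1$ extends to a $G$-module. This module has Weyl factors $\Delta(2p-2-\mu)$ and $\Delta(\mu)$. Its composition factors are $L(\mu)$ twice and $L(p-2-\mu)\otimes L(1)^{[1]}$ once.

\textbf{(R5)} The algebra $S_p$ is Morita equivalent to the algebra $\bfc$ with quiver
$$0\rightleftarrows1\rightleftarrows\cdots\rightleftarrows p-1$$
and the following relations (see \cite{MT2}). Two arrows in the same direction compose to zero, the two loops of length two at an interior vertex agree, and the loop at $p-1$ is zero. Vertex $s$ corresponds to $L(\lambda_s)$. For $s\leq p-2$ the projective cover of $L(\lambda_s)$ is $P_s=Q(\mu_s)\otimes L(s)^{[1]}$. The module $\Delta(\lambda_{p-1})$ has length two, with socle $L(\lambda_{p-2})$.

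\section{Reduction.}\label{reduction}

In this section $S=S_n(b)$ for any $b$, and $1_\nu\in S$ is the projection onto the $T$-weight $\nu$.

\begin{prop}\label{restrict}
For an $S$-bimodule $M$, restriction identifies $\HH(S,M)$ with the weight zero part of $\HH(D,M)$. For $M=S$ this identification respects products.
\end{prop}

\begin{proof}
We may compute $\HH(S,M)$ with cochains relative to the idempotents $1_\nu$, and these have weight zero. Restriction is a morphism of $\delta$-functors in $M$. For $M=\Hom_F(X,Y)$ it is the isomorphism $\Ext_S(X,Y)\to\Ext_B(X,Y)$ of (R2). Every simple bimodule has this form, so the five lemma applies. Restriction of cochains preserves cup products.
\end{proof}

\begin{prop}\label{grading}
The algebra $S$ has a unique $\Gamma$-grading in which $e_i$ has multidegree $\eps_i$ and each $1_\nu$ has multidegree $0$. Truncation is homogeneous. The $D$-bimodule $E(\lambda)\cong D_{\leq\lambda}\otimes D_{\leq\lambda}$ is generated by an element of multidegree $-\underline\lambda$.
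\end{prop}

\begin{proof}
The group $\mathbb T=\prod_{i\geq0}F^\times$ acts on $D$ by $\sigma(e_i)=\sigma_ie_i$, and so acts on $B$-modules by twisting. By (R2), $\cC_n(b)$ is the full subcategory of $B$-modules filtered by the relevant $L(\lambda)$. By (R3), each $L(\lambda)$ is isomorphic to its twists. So twisting preserves $\cC_n(b)$. Since it commutes with the forgetful functor, $\mathbb T$ acts on $S$, compatibly with truncation, scaling the $e_i$ and fixing the $1_\nu$. These last two properties determine the action, because an $S$-module structure is determined by its restriction to $B$.

For every $N$, each element of $\mathbb T$ is a $p^N$th power. It therefore acts semisimply on $S$, so the action is diagonalisable. The generator $g$ of $E(\lambda)$ spans the lowest weight space and so is an eigenvector. The highest weight space is spanned by $e^{(\lambda)}ge^{(\lambda)}$. It is also spanned by $e^{(\lambda)}$, which acts nontrivially on $\Delta(\lambda)$ and kills all modules with smaller highest weight. So $g$ has character $-\underline\lambda$. It follows that all the eigencharacters lie in $\Gamma$.
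\end{proof}

By uniqueness, the isomorphism of algebras in (R3) is graded. The product and the bracket on $\HH(S)$ are homogeneous for $\Gamma$. We denote elements of $\cA$ and their images in $\HH(D,S)$ by the same symbols. In particular, we now have classes $[f]\in\HH(S)$.

\begin{cor}\label{functorial}
\begin{enumerate}[(i)]
\item The map from the weight zero part of $\cA$ to $\HH(S)$ preserves products and brackets. So do the truncation maps $\HH(S_{n'}(b))\to\HH(S_n(b))$, for $n'\geq n$.
\item For homogeneous $\xi\in\HH(S)$ we have $\{[x_t],\xi\}=d_{t+1}(\xi)\xi$.
\item We have $e_0\partial_0=0$ in $\HH(S)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{restrict}, each map in (i) sends a class to the unique class related to it. Now apply Lemma \ref{related}.

The derivation $e_i\partial_i$ of $D$ is related to the Euler derivation $\theta\mapsto d_i(\theta)\theta$ of $S$. As $[x_t]=e_{t+1}\partial_{t+1}$, this gives (ii). Since $d_0$ is congruent to the weight modulo $p$, the Euler derivation for $i=0$ is the commutator with $\sum_\nu\lfloor\nu/2\rfloor1_\nu$. This gives (iii).
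\end{proof}

\section{Cohomology of the layers.}\label{layers}

Fix a regular block. Classes of weight zero have $d_0$ divisible by $p$, so only such values of $d_0$ concern us. For a graded $D$-bimodule $M$, let $M^+$ be the $D'$-bimodule of elements which commute with $e_0$ and have $d_0=p$.

\begin{lem}\label{layer}
The part of $\HH(D_1,E(\lambda_s))$ on which $p$ divides $d_0$ is
$$E(\lambda_s)^+\oplus\bigoplus_{a\geq0}F\,y_0^ae^{(ps)},$$
and all the $y_0^ae^{(ps)}$ are nonzero. The space $E(\lambda_s)^+$ has dimension $s^2$. Its elements of weight $-p(s-1)$ have multidegree $p\eps_0-\underline{ps}$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_s=ps+\mu$. The span $K$ of $e^{(ps)},\dots,e^{(ps+\mu)}$ is a submodule of $D_{\leq\lambda}$. It is isomorphic to $J=D_1/(e_0^{\mu+1})$, with $D'$ acting trivially. The quotient is $C=D_1\otimes C'$, where $C'$ has basis $e^{(pm)}$, $0\leq m<s$. So $E(\lambda)$ is filtered by $K\otimes K$, $K\otimes C$, $C\otimes K$ and $C\otimes C$, all shifted by $-\underline\lambda=-\underline{ps}-\mu\eps_0$.

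For a $D_1$-module $Y$, the cohomology $\HH(D_1,D_1\otimes Y)$ lies in degree zero, where it is a copy of $Y$ with $d_0$ raised by $p-1$. The same holds for $Y\otimes D_1$. Hence $K\otimes C$ and $C\otimes K$ contribute only values of $d_0$ in $[p-1-\mu,\,p-1]$, and none of these is divisible by $p$. The factor $C\otimes C$ contributes values in $[p-1-\mu,\,2p-2-\mu]$. The only multiple of $p$ here is $p$ itself, where we get $C'\otimes C'$ shifted by $p\eps_0-\underline{ps}$. This has dimension $s^2$ and lowest weight $-p(s-1)$.

The factor $K\otimes K$ is $\End_F(J)$, shifted by $\underline{ps}$, and it contributes $\Ext_{D_1}(J,J)$. Use the periodic resolution of $J$ with differentials $e_0^{\mu+1}$ and $e_0^{p-\mu-1}$. Cochains of degree $2a$ have $d_0+pa\in[0,\mu]$, and cochains of degree $2a+1$ have $d_0+pa\in[-\mu-1,-1]$. So the part on which $p$ divides $d_0$ has basis $y_0^a\id_J$, $a\geq0$.

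Each multiple of $p$ thus receives a contribution from at most one factor, and no cancellation is possible. Finally, $e^{(ps)}$ vanishes in $S_s$, since $\lambda_{s-1}<ps$, and it acts nontrivially on $\Delta(\lambda)$. It is therefore a nonzero element of $E(\lambda)$ which commutes with $e_0$ and has $d_0=0$. So it is a multiple of $\id_J$.
\end{proof}

\begin{prop}\label{split}
\begin{enumerate}[(i)]
\item The part of $\HH(D,S_n)$ on which $d_0\in\{0,-p,-2p,\dots\}$ has basis $e^{(ps)}f$, where $0\leq s<n$ and $f$ runs over all monomials. The corresponding part of $\HH(D,E(\lambda_s))$ has basis $e^{(ps)}f$ with $s$ fixed.
\item The part of $\HH(D,S_n)$ on which $d_0=p$ is $\HH(D',S_n^+)$. The bimodule $S_n^+$ is filtered by the $E(\lambda_s)^+$ with $s<n$.
\item No higher multiple of $p$ occurs as a value of $d_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Filter $S_n$ by the $E(\lambda_s)$ and apply Lemma \ref{layer}. For $d_0=-pa$, the space $\HH(D_1,S_n)$ is concentrated in degree $2a$, with basis $y_0^ae^{(ps)}$, $s<n$. For $d_0=p$ it is concentrated in degree $0$ and is filtered as stated. For higher multiples of $p$ it is zero.

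In each case the spectral sequence $\HH(D',\HH(D_1,S_n))\Rightarrow\HH(D,S_n)$ has at most one row. This proves (ii) and (iii). In case (i), the left and right actions of $D'$ on the coefficients agree. The differentials coming from the tensor product of the periodic bimodule resolutions of the $F[e_i]/(e_i^p)$ therefore vanish, and we obtain the stated basis. The same argument applies to $E(\lambda_s)$.
\end{proof}

\section{A recursion and a basis.}\label{recursion}

We keep the regular block fixed. Put $n(b)=\#\{s\geq0:b\star s<n\}$, which is less than $n$, and put
$$S'_n=\prod_bS_{n(b)}(b).$$
The modules for $S'_n$ are the $G$-modules whose $T$-weights are at most $n-2$. We make $S'_n$ a $D'$-bimodule by letting $e_{i+1}$ act as $e_i$, and we raise the indices in its grading accordingly. Define multidegrees of weight zero by
$$\delta_0=0,\qquad\delta_k=p\eps_0+(p-1)(\eps_1+\dots+\eps_{k-1})-\eps_k\quad(k>0).$$
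They satisfy $\delta_k+\delta_l\up k=\delta_{k+l}$.

\begin{prop}\label{iota}
There are isomorphisms of $D'$-bimodules $\iota:S'_n\to S_n^+$ which commute with truncation and are homogeneous of multidegree $\delta_{\ell(b)}$ on the factor indexed by $b$.
\end{prop}

\begin{proof}
Let $0\leq\mu\leq p-2$. Being symmetric, $\Dist(G_1)$ has a unique minimal two-sided ideal isomorphic to $\End_F(L(\mu))$ as a bimodule. Let $\rho_\mu$ span the central elements of this ideal. The group $G$ preserves the line $F\rho_\mu$ and has no nontrivial characters, so it fixes $\rho_\mu$. The element $\rho_\mu$ maps $Q(\mu)$ onto its socle and kills the other indecomposable projective $G_1$-modules.

For $M\in\cC_n$, the submodule $\rho_\mu M$ is $L(\mu)$-isotypic over $G_1$. It is therefore $L(\mu)\otimes N^{[1]}$ for a $G$-module $N$ which is functorial in $M$. We claim that $N$ is an $S'_n$-module. Write $M$ as a sum of images of indecomposable projective $G_1T$-modules. An image which is not killed by $\rho_\mu$ is an isomorphic copy of some $Q(\mu)\otimes F_{pj}$, since its socle survives. Every $T$-weight $j$ of $N$ arises in this way. Hence $pj+2p-2-\mu\leq\lambda_{n-1}$, which forces $j\leq n-2$.

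Let $\theta\in S'_n$ be supported on $T$-weights of parity $\epsilon\in\{0,1\}$, and take $\mu=\mu_\epsilon$. The operators $(1\otimes\theta)\rho_\mu$ on $M$ are natural in $M$, and so define an element $\iota_0(\theta)\in S_n$. Extend $\iota_0$ linearly. On $L(\mu)\otimes N^{[1]}$, the element $e_0$ acts on the first factor and $e^{(pm)}$ acts as $1\otimes e^{(m)}$. So $\iota_0$ is a $D'$-bimodule map, its image commutes with $e_0$, and it multiplies weights by $p$. It also commutes with truncation.

If $N$ is an $S'_n$-module of parity $\epsilon$, then $Q(\mu_\epsilon)\otimes N^{[1]}$ lies in $\cC_n$ by (R4), and
\begin{equation}\label{onQ}
\iota_0(\theta)\text{ acts on }Q(\mu_\epsilon)\otimes N^{[1]}\text{ as }\rho_{\mu_\epsilon}\otimes\theta.
\end{equation}
Thus $\iota_0$ is injective. In particular it embeds $E(s-1)$ in $E(\lambda_s)$ for every $s\geq1$.

The generator of $E(s-1)$ has multidegree $-\underline{p(s-1)}$. Its image commutes with $e_0$ and has weight $-p(s-1)$. By Lemma \ref{layer}, the image lies in $E(\lambda_s)^+$ and has multidegree $p\eps_0-\underline{ps}$. If $E(s-1)$ belongs to the factor indexed by $b$, then $p^{\ell(b)-1}$ divides $s$ exactly, and the difference between these two multidegrees is $\delta_{\ell(b)}$. So $\iota_0$ restricts to a map $E(s-1)\to E(\lambda_s)^+$ of multidegree $\delta_{\ell(b)}$. This map is bijective, since both spaces have dimension $s^2$.

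Now let $\iota$ be, on the factor indexed by $b$, the homogeneous component of $\iota_0$ of multidegree $\delta_{\ell(b)}$. It is a $D'$-bimodule map into $S_n^+$ which commutes with truncation. It agrees with $\iota_0$ on each layer, so it is an isomorphism.
\end{proof}

Let $b=p^ca$. By (R3) and the K\"unneth formula, $\HH(D,S_m(b))$ is the tensor product of $\HH(D,S_m(a))$, with indices raised by $c$, and the algebra generated by $e_0,\dots,e_{c-1}$, placed in degree zero. Using the map $\xi\mapsto1\otimes\xi$ and Propositions \ref{split}(ii) and \ref{iota}, we obtain maps
$$\iota_b:\HH(D,S_{n(b)}(a))\to\HH(D,S_n)$$
with the following properties.
\begin{enumerate}
\item[(I1)] The map $\iota_b$ sends multidegree $\gamma$ to multidegree $\delta_{\ell(b)}+\gamma\up{\ell(b)}$.
\item[(I2)] We have $\iota_b(\alpha\xi)=\alpha\up{\ell(b)}\iota_b(\xi)$ for $\alpha\in\cA$. The elements $\partial_i$ and $y_i$ with $0<i<\ell(b)$ kill the image of $\iota_b$.
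\item[(I3)] Together, the $\iota_b$ identify $\bigoplus_b\HH(S_{n(b)}(a))$ with the part of $\HH(S_n)$ on which $d_0=p$.
\end{enumerate}
These properties are unaffected if we rescale $\iota_b$ by a nonzero constant independent of $n$. We shall do this for $b<p$ after Lemma \ref{key}.

Every $v>0$ is uniquely of the form $b\star s$, and then $s<v$. We define central elements, in all regular blocks at once, by
$$z_0=1,\qquad z_{b\star s}=\iota_b(z_s).$$
They are compatible with truncation, and $z_v$ has multidegree $\delta_{\ell(v)}$ by (I1).

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
By Proposition \ref{split}(i), the $[f]$ with $|f|<n$ form a basis of the part of $\HH(S_n)$ on which $d_0\leq0$. The other $[f]$ vanish, because $e^{(ps)}=0$ in $S_n$ for $s\geq n$.

Now let $v=b\star s$ and $\ind f\geq\ell(v)$. Then $f=g\up{\ell(b)}$ with $\ind g\geq\ell(s)$, and $z_v[f]=\iota_b(z_s[g])$ by (I2). Put $t=|f|/p^{\ell(v)}=|g|/p^{\ell(s)}$. Since $v\star t=b\star(s\star t)$, we have $v\star t<n$ if and only if $s\star t<n(b)$. So (i) follows from (I3) by induction on $n$.

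The first formula of (ii) holds in $\cA$. For $u,v>0$ the product $z_uz_v$ has $d_0=2p$, so it vanishes by Proposition \ref{split}(iii).
\end{proof}

We call $\ell(v)$ the \emph{level} of the basis element $z_v[f]$. For $f=\prod y_i^{a_i}x_i^{b_i}$ and $m=|f|$ we have
\begin{equation}\label{multideg}
d_0([f])=-pa_0,\qquad d_{i+1}([f])=m_i-b_i-pa_{i+1}.
\end{equation}
Together with the formula for $\delta_k$, this shows that the multidegree determines the level:
\begin{equation}\label{level}
\text{the level of a basis element is the least $i$ for which $d_i\leq0$.}
\end{equation}

\section{The product.}\label{product}

One family of brackets is needed already for the product.

\begin{lem}\label{vanish}
If $|f|=p^t$, $f\neq x_t$ and $\ind f\geq\ell(v)$, then $\{[f],z_v\}=0$.
\end{lem}

\begin{proof}
The bracket has the multidegree of $z_v[f]$. By \eqref{level} it is a combination of basis elements $z_u[g]$ with $\ell(u)=\ell(v)$. For each of these, $[g]$ has the same multidegree as $[f]$, and $\deg g=\deg f-1$. We show that there is no such $g$.

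Use the notation of \eqref{multideg}, with primes for $g$. Then $a'_0=a_0$. For $i\neq t$ we have $m_i=0$, so
$$p(a'_{i+1}-a_{i+1})=m'_i-b'_i+b_i\geq-1.$$
Hence $a'_{i+1}\geq a_{i+1}$, and if equality holds then $b'_i\geq b_i$. In either case $2a'_{i+1}+b'_i\geq2a_{i+1}+b_i$. This inequality also holds for $i=t$, where its right hand side is zero. Summing over $i$ gives $\deg g\geq\deg f$.
\end{proof}

\begin{lem}\label{key}
For $0<a<p$ there is a nonzero scalar $\kappa_a$, independent of $n$, such that $y_0z_a=\kappa_ae^{(p^2-p)}y_1$ in $\HH^2(D,S_n)$.
\end{lem}

\begin{proof}
\emph{Step 1: the form of the relation.} The class $y_0z_a$ has multidegree $-\eps_1$. Comparing multidegrees in Proposition \ref{split}(i) gives
$$y_0z_a=\kappa_ae^{(p^2-p)}y_1+\sum_{i\geq1}\beta_i\,x_0[x_i].$$
The scalars are compatible with truncation, so we may take $n$ as large as we like. Fix $j\geq1$ and put $N=p^{j+1}$. Multiplying by $e^{(pN)}y_0^{N-1}$, we get the following relation in $\HH(S_n)$:
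$$z_a[y_0^N]=\kappa_a[y_0^{N-1}y_1]+\sum_{i\geq1}\beta_i[y_0^{N-1}x_0][x_i].$$
Apply the derivation $\{[y_j],-\}$. It kills $z_a$, by Lemma \ref{vanish}. It kills every $[g]$ in which $x_j$ does not occur, and it sends $[x_j]$ to $-[y_j]$. We obtain $\beta_j[y_0^{N-1}x_0y_j]=0$, so $\beta_j=0$.

It remains to show that $\kappa_a\neq0$. For this we take $n=p$.

\emph{Step 2: $\kappa_{p-1}\neq0$.} Put $\lambda=\lambda_{p-1}$, $\nabla=\nabla(\lambda)$ and $\Delta=\Delta(\lambda)$. The element $z=z_{p-1}$ vanishes in $S_{p-1}$, so it lies in $E(\lambda)$. Being central, it is a nonzero $G$-homomorphism $\nabla\to\Delta$. By (R5), its kernel and cokernel are both isomorphic to $L(\lambda)$.

By (R3), the $D$-module $L(\lambda)$ is an outer tensor product in which one factor is the free module $F[e_1]/(e_1^p)$. Hence $y_1\id_{L(\lambda)}=0$. Factor $z$ through its image. The two resulting long exact sequences show that $y_1^2$ kills the cokernel of
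$$z_*:\Ext_D(\nabla,\nabla)\to\Ext_D(\nabla,\Delta)=\HH(D,E(\lambda)).$$
In particular $y_1^2e^{(p^2-p)}=z\circ\xi$ for some $\xi$.

Suppose that $\kappa_{p-1}=0$. By Proposition \ref{split}(i), $y_0z$ then vanishes already in $\HH(D,E(\lambda))$. So $y_0y_1^2e^{(p^2-p)}=(y_0z)\circ\xi=0$ there, contradicting the same proposition.

\emph{Step 3: $y_0\id_{P_s}=0$ for $s\leq p-2$.} This class is the obstruction to lifting $P_s$ to the first order deformation $F[e_0]/(e_0^{2p})\otimes D'$ of $D$. We construct a lift.

Put $\mu=\mu_s$. The module $Q(\mu)$ is free over $D_1$ on vectors $q_1,q_2$ of $T$-weights $\mu+2-2p$ and $-\mu$. By weights, $e_1q_1$ is a multiple of $e_0^{\mu+1}q_2$, we have $e_1q_2=0$, and $e^{(pm)}$ acts as zero for $m\geq2$. The same formulas define an action of $D'$ on the free $F[e_0]/(e_0^{2p})$-module with basis $q_1,q_2$. Tensor this module with $L(s)$, letting $e_0$ act on the first factor and $e^{(pm)}$ act as $1\otimes e^{(m)}+e_1\otimes e^{(m-1)}$. The result lifts $P_s$.

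\emph{Step 4: the other $\kappa_a$.} Let $\omega_s\in\bfc$ be the loop of length two at vertex $s$, for $0\leq s\leq p-2$, and put $\omega_{-1}=\omega_{p-1}=0$. The elements $\omega_0,\dots,\omega_{p-2}$ form a basis of the radical of the centre of $\bfc$, which we identify with the centre of $S_p$.

Let $1_a$ be the identity of the factor of $S'_p$ indexed by $a$. By \eqref{onQ}, the central element $\iota_0(1_a)$ acts as a nonzero nilpotent map on $P_{a-1}$ and as zero on the other $P_s$. So it is a nonzero multiple of $\omega_{a-1}$. By Theorem \ref{main}(i), the radical of the centre is spanned by $z_1,\dots,z_{p-1}$, so it lies in multidegree $\delta_1$. Hence $z_a=\iota_0(1_a)$. We can therefore write $y_0\omega_s=\pi_se^{(p^2-p)}y_1$, and we must show that $\pi_s\neq0$ for $0\leq s\leq p-2$.

Let $\iota_s$ denote, in this paragraph only, the idempotent of $\bfc$ at vertex $s\leq p-2$. Taking the coefficient of $\omega_s$ in a product gives a perfect pairing between $\iota_s\bfc$ and $\bfc\iota_s$. Hence we have bimodule maps
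$$\bfc\to\End_F(\bfc\iota_s)\cong\bfc\iota_s\otimes\iota_s\bfc\to\bfc.$$
Using dual bases of paths, we see that the composite sends $1$ to $\omega_{s-1}+2\omega_s+\omega_{s+1}$. (This is the classical Higman trace.) By Morita invariance, this central element is the image of $\id_{P_s}$ under a bimodule map $\End_F(P_s)\to S_p$. By Step 3 it is killed by $y_0$. Thus
$$\pi_{s-1}+2\pi_s+\pi_{s+1}=0,\qquad\pi_{-1}=0,$$
and so $\pi_s=(-1)^s(s+1)\pi_0$. Step 2 gives $\pi_{p-2}\neq0$, so all of $\pi_0,\dots,\pi_{p-2}$ are nonzero.
\end{proof}

In every regular block we now rescale the maps $\iota_a$, for $a<p$, so that all $\kappa_a$ equal $1$. This fixes the elements $z_v$ for good.

\begin{prop}\label{relations}
For $j<k=\ell(v)$, the following hold in $\HH(D,S_n)$:
$$z_v[x_j]=0,\qquad y_jz_v=z_{v,j}\,e^{(p^{k+1}-p^{j+1})}y_k.$$
\end{prop}

\begin{proof}
We use induction on $k$, for all regular blocks at once. Write $v=b\star s$ and $r=\ell(b)$, so that $z_v=\iota_b(z_s)$ and $\ell(s)=k-r$.

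Recall that $[x_j]=e_{j+1}\partial_{j+1}$. If $j+1<r$, then $z_v[x_j]=0$ by (I2). If $j+1=r$, then $z_v[x_j]=\iota_b(z_se_0\partial_0)=0$ by Corollary \ref{functorial}(iii). If $j+1>r$, then $z_v[x_j]=\iota_b(z_s[x_{j-r}])=0$ by induction.

We turn to the second formula. If $0<j<r$, both sides vanish, the left by (I2) and the right because $v_{j-1}=0$. If $j\geq r$, then (I2) and induction give
$$y_jz_v=\iota_b(y_{j-r}z_s)=\iota_b(z_{s,j-r})\,e^{(p^{k+1}-p^{j+1})}y_k,$$
and $\iota_b(z_{s,j-r})=z_{v,j}$ by associativity of $\star$.

There remains $j=0$. The case $k=1$ is Lemma \ref{key}, so let $k\geq2$. If $v$ has no zero digit, then $z_{v,0}=1$ and $z_{v,1}=z_a$ for some $0<a<p$. Otherwise both elements are zero. By the case $j=1$ and Lemma \ref{key},
$$y_1y_0z_v=y_0z_{v,1}\,e^{(p^{k+1}-p^2)}y_k=y_1z_{v,0}\,e^{(p^{k+1}-p)}y_k.$$
The class $y_0z_v$ has $d_0=0$. By Proposition \ref{split}(i), multiplication by $y_1$ is injective on such classes, so we may cancel $y_1$.
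\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Suppose first that $y_j$ does not occur in $f$. Then $f=\pm x_jg$ with $\ind g>j$. So $p^k$ does not divide $|f|$, and $z_v[f]=\pm z_v[x_j][g]=0$.

If $y_j$ does occur, then Proposition \ref{relations} gives
$$z_v[f]=\binom{|f|+p^k-p^j}{|f|}\,z_{v,j}\,[fy_k/y_j].$$
The number $p^k-p^j$ has digit $p-1$ in the places $j,\dots,k-1$ and zero elsewhere, and $p^j$ divides $|f|$. By Lucas's theorem, the coefficient is $1$ if $p^k$ divides $|f|$ and $0$ otherwise.
\end{proof}

\section{The bracket.}\label{bracketsection}

\begin{proof}[Proof of Theorem \ref{bracket}]
Let $f\neq1$, and let $p^t\leq|f|<p^{t+1}$. Take the variables of $f$ in order of decreasing index. At some stage their product $g$ has $|g|=p^t$ exactly. Then $[g][f/g]$ is, up to sign, $[f]$ times the leading digit of $|f|$. The statement about generators follows by induction on $|f|$.

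The bracket $\{z_u,z_v\}$ has degree $-1$, so it is zero. Formula (i) holds in $\cA$, and hence in $\HH(S_n)$ by Corollary \ref{functorial}(i). Formula (ii) follows from Corollary \ref{functorial}(ii), since $z_v$ has multidegree $\delta_{\ell(v)}$. When $j\geq k$, formula (iii) is Lemma \ref{vanish}.

So let $j<k$ in (iii), and put $\xi=\{[f],z_v\}$. The hypotheses on $f$ imply that $y_j$ occurs in $f$, and that $f_i=0$ for $i\geq t$. By \eqref{multideg} and \eqref{level}, $\xi$ is a combination of basis elements of level $j$.

Choose $M>\max(t,k)$ with $p^M>n$. Put $h=y_j^{p^{M-j}}$, so that $|h|=p^M$. We compute in $\HH(S_{n'})$ with $n'$ very large, and truncate afterwards. We have $\{[f],[h]\}=0$ by (i), and $\{[f],z_{v,j}\}=0$ by Lemma \ref{vanish}. Theorem \ref{main}(iii) gives $z_v[h]=z_{v,j}[hy_k/y_j]$. Applying $\{[f],-\}$ to this equation and using (i), we find
$$\xi[h]=z_{v,j}\sum_{i=j}^{k-1}\binom{p^t+p^M+p^k-p^j-p^i}{p^t}\,[f_ihy_k/y_j].$$
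Only the terms with $i<t$ contribute. In these the binomial coefficient is $1$ if $t\geq k$. It is $0$ if $t<k$, because then $p^k-p^j-p^i$ has digit $p-1$ in place $t$. For $t\geq k$ we also have $[f_ihy_k/y_j]=[f_iy_k/y_j][h]$.

Hence the difference between the two sides of (iii) is killed by $[h]$. This difference is a combination of basis elements $z_u[g]$ of level $j$. Multiplication by $[h]$ sends $z_u[g]$ to a multiple of $z_u[gh]$. When $|g|<n$, the multiple is $1$ and $z_u[gh]$ is a basis element. So only terms with $|g|\geq n$ occur in the difference, and these vanish in $\HH(S_n)$.
\end{proof}

\section{Dimensions.}\label{dimensions}

Define polynomials $r_s(q)$ by
$$\sum_{s\geq0}r_s(q)X^s=\prod_{i\geq0}\frac{1+qX^{p^i}}{1-q^2X^{p^i}}.$$

\begin{cor}\label{count}
The truncation maps on Hochschild cohomology are surjective. For a block $\mathbf b$ with $n$ simple modules,
$$\sum_i\dim\HH^i(\mathbf b)\,q^i=\sum_{s=0}^{n-1}\ \sum_{k}r_{\lfloor s/p^k\rfloor}(q),$$
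where $k$ runs over $0$ and the positive integers with $s_{k-1}\neq0$. For $n=p^2$ the total dimension is $2p^3+3p^2-6p+2$.
\end{cor}

\begin{proof}
Truncation sends $z_v[f]$ to $z_v[f]$, so it is surjective. The polynomial $r_t$ counts the monomials with $|f|=t$ by degree. The formula now follows from Theorem \ref{main}(i) and the description of the factorisations $s=v\star t$.

The numbers of monomials with $|f|<1$, $|f|<p$ and $|f|<p^2$ are $1$, $2p-1$ and $2p^3-2p+1$. For $n=p^2$, the levels $0$, $1$ and $2$ therefore contribute $2p^3-2p+1$, $(p-1)(2p-1)$ and $p(p-1)$.
\end{proof}

\begin{rk}\label{compare}
Let $p>2$. For $n=p$, Theorem \ref{main} gives the algebra called $\chi$ in \cite{MT}. Their generators $z$ and $\kappa$ correspond to $[y_0]$ and $[x_0]$, and their space $\bfc^2$ to the span of $z_1,\dots,z_{p-1}$.

For $n=p^2$, the algebra in \cite[Theorem 1]{MT} has a basis of pairs $(w,w')$. Here $w$ is a basis element of $\chi$, and $w'$ is a basis element of the component of their algebra $\boldsymbol\Pi$ indexed by the $j$-degree of $w$. The elements $z^a$ ($a\leq p-1$) and $\kappa z^a$ ($a\leq p-2$) have $j$-degree $-2a$, and the corresponding component has dimension $3p-2+4a(p-1)$. The other $p-1$ basis elements of $\chi$ have $j$-degree $2$, and that component has dimension $p$. The total is
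$$(2p-1)(3p-2)+4(p-1)^3+p(p-1).$$
This exceeds the dimension in Corollary \ref{count} by $2(p-1)^2(p-2)$. So \cite[Theorem 1]{MT} does not hold as stated for $l=2$. This conclusion uses only our basis, and not Sections \ref{product} and \ref{bracketsection}.

We believe the difference arises in \cite[Theorem 6]{MT}. There a dg bimodule is replaced by its homology, on the grounds that the spectral sequence of a double complex has no differentials beyond $d_1$. Such a spectral sequence can in general have a nonzero $d_2$. None of our proofs depends on this diagnosis.
\end{rk}

\begin{thebibliography}{99}

\bibitem{CPSK} E. Cline, B. Parshall, L. Scott, W. van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. 39 (1977), 143--163.

\bibitem{Do1} S. Donkin, \emph{On Schur algebras and related algebras I}, J. Algebra 104 (1986), 310--328.

\bibitem{Do4} S. Donkin, \emph{On Schur algebras and related algebras IV. The blocks of the Schur algebras}, J. Algebra 168 (1994), 400--429.

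\bibitem{Ger} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. (2) 78 (1963), 267--288.

\bibitem{Ho} T. Holm, \emph{Hochschild cohomology rings of algebras $k[X]/(f)$}, Beitr\"age Algebra Geom. 41 (2000), 291--301.

\bibitem{Hu} J. E. Humphreys, \emph{Symmetry for finite dimensional Hopf algebras}, Proc. Amer. Math. Soc. 68 (1978), 143--146.

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Ke} B. Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem{LZ} J. Le, G. Zhou, \emph{On the Hochschild cohomology ring of tensor products of algebras}, J. Pure Appl. Algebra 218 (2014), 1463--1477.

\bibitem{MT} V. Miemietz, W. Turner, \emph{Hochschild cohomology of polynomial representations of $\GL_2$}, arXiv:1107.2240.

\bibitem{MT2} V. Miemietz, W. Turner, \emph{Homotopy, homology and $GL_2$}, Proc. London Math. Soc. (3) 100 (2010), 585--606.

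\bibitem{Pa} A. E. Parker, \emph{Higher extensions between modules for $\SL_2$}, Adv. Math. 209 (2007), 381--405.

\bibitem{PX} J. A. de la Pe\~na, C. Xi, \emph{Hochschild cohomology of algebras with homological ideals}, Tsukuba J. Math. 30 (2006), 61--79.

\bibitem{Ts} M. Tsukamoto, \emph{Hochschild cohomology of $q$-Schur algebras}, arXiv:1604.07591.

\bibitem{TW} D. Tubbenhauer, P. Wedrich, \emph{The center of $\SL_2$ tilting modules}, arXiv:2004.10146.

\end{thebibliography}
\end{document}
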